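# A Short Martingale Proof of the Asymptotic Optimality of D-CUSUM

Claude

*Autonomous unpublished manuscript*

**Abstract.** D-CUSUM is a decentralized change detection rule in which sensors send quantized messages at random times and a fusion center applies a CUSUM test to them. Fellouris and Moustakides bounded its performance loss relative to the optimal centralized rule, and deduced its first- and second-order asymptotic optimality. A short, self-contained proof of their discrete-time bound is given. Each sensor is credited with the expected value of the message it has not yet sent. This yields two martingales, one controlling false alarms and the other the delay. The centralized benchmark is handled by Jensen's inequality. The dependence of the bound on the alphabet size is made explicit.

## 1. Introduction

Consider $K$ sensors whose observations change in distribution at a common, unknown time, and a fusion center that must detect the change quickly. If the center sees all the data, Page's CUSUM test [13] is optimal under Lorden's criterion [7], as shown by Moustakides [9]. If the sensors can send only a few bits, and only occasionally, the question is how much performance is lost.

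Mei [8] gave a decentralized rule that is asymptotically optimal of first order. Building on level-triggered sequential tests [3, 17], Fellouris and Moustakides [2] introduced D-CUSUM and bounded its additive loss. For later use of level-triggered communication in change detection, see [5].

In continuous time, the bound in [2] follows from a brief pathwise comparison. The difficulty lies in their discrete-time result, Theorem 2, for which we know of no other proof. Their argument uses decompositions into repeated sequential tests, ladder-epoch identities and two overshoot inequalities of Lorden [6]. It also needs a change of measure for the messages listed in order of arrival, an asynchronous Wald identity from [3], and a reduction of the worst case to a change at time zero.

The contribution of this paper is a proof that needs only Wald's identity, optional stopping and one elementary overshoot estimate, which we prove. We add to the fusion statistic a bounded correction for the messages still in preparation. One correction makes its exponential a martingale before the change. Another gives it constant drift after the change. The order in which messages arrive then plays no role, and all change times and histories are treated at once.

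The ingredients have well-known antecedents. The two corrections are instances of the eigenfunction martingale [12] and of the Poisson-equation form of Wald's identity [4, 10] for Markov random walks. Completing the cycle in progress is also the idea behind the Wald identity of [3]. The false alarm bound ends with the usual Shiryaev–Roberts argument [14]. Our overshoot estimate is a relative of Lorden's [6], and the weighting of change times in our lower bound is that of [15, 16].

Section 2 sets up the problem, Section 3 defines D-CUSUM and derives the bound, and Section 4 concludes. The lemmas are proved in Appendices A–D.

## 2. Sequential Change Detection

The sensors are independent. Except in Section 3.1, time is discrete, and each sensor observes an i.i.d. sequence whose law is replaced by an equivalent one after time $s$. Write $\mathsf P_s$ for the resulting measure, $\mathsf P_\infty$ for the case of no change, and $\{\mathscr F_t\}$ for the filtration of all observations.

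Let $u_t^k$ be the log-likelihood ratio of $\mathsf P_0$ to $\mathsf P_\infty$ at sensor $k$. It is a random walk with increments $X_t^k$, distributed as $X^k$. With $u_t:=\sum_k u_t^k$, we have $d\mathsf P_s/d\mathsf P_\infty=e^{u_t-u_s}$ on $\mathscr F_t$ for $t\ge s$. Set
$$
I_0^k:=\mathsf E_0[X^k],\qquad I_\infty^k:=\mathsf E_\infty[-X^k],\qquad I_i:=\sum_k I_i^k\quad(i=0,\infty).
$$
We write $\mathsf E[G;D]$ for the expectation of $G$ over the event $D$.

### 2.1. The centralized setup

As in [2], the delay of a stopping time $T$ is measured by
$$
\mathcal J[T]:=\sup_{s\ge0}\operatorname{ess\,sup}\mathsf E_s[u_T-u_s;\,T>s\mid\mathscr F_s],
$$
and false alarms are controlled by requiring $\mathsf E_\infty[-u_T]=\gamma$. By Wald's identity,
$$
\mathcal J[T]=I_0\sup_{s\ge0}\operatorname{ess\,sup}\mathsf E_s[(T-s)^+\mid\mathscr F_s],\qquad
\mathsf E_\infty[-u_T]=I_\infty\mathsf E_\infty[T].\tag{2.1}
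$$
The benchmark is the CUSUM rule
$$
\mathcal S:=\inf\{t>0:\ u_t-\inf_{r<t}u_r\ge\nu\},
$$
with $\nu$ chosen to meet the false alarm constraint.

### 2.2. The decentralized setup

A decentralized rule $T$ may use only finite-valued messages, sent by each sensor at stopping times of its own observations. It is asymptotically optimal of *first order* if $\mathcal J[T]/\mathcal J[\mathcal S]\to1$ as $\gamma\to\infty$, and of *second order* if $\mathcal J[T]-\mathcal J[\mathcal S]=O(1)$.

## 3. D-CUSUM

Sensor $k$ keeps track of $w_t^k$, the increment of $u^k$ since its last transmission. When this increment leaves $(-\underline\Delta^k,\bar\Delta^k)$, say with value $\ell^k$, the sensor sends a message $z^k$ and resets $w^k$ to $0$. We call the period between two transmissions a *cycle*.

The fusion center assigns each message a *score* $\tilde\ell^k$. Let $\tilde u_t^k$ be the total score of sensor $k$ up to time $t$, and let $\tilde u_t:=\sum_k\tilde u_t^k$. D-CUSUM is the rule
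$$
\tilde{\mathcal S}:=\inf\{t:\ \tilde u_t-\inf_{r\le t}\tilde u_r\ge\tilde\nu\},
$$
where $\tilde\nu>0$ is chosen so that $\mathsf E_\infty[-u_{\tilde{\mathcal S}}]=\gamma$. Let $\Delta$ be the largest of the thresholds $\bar\Delta^k,\underline\Delta^k$.

### 3.1. Continuous-time setup

We recall this case for completeness; both the result and the argument are from [2]. Suppose that each $u^k$ has continuous paths and that $\langle u\rangle_\infty=\infty$ almost surely under $\mathsf P_0$ and $\mathsf P_\infty$. One bit then determines $\ell^k$, and the score is $\ell^k$ itself. The CUSUM rule $\mathcal S_x$ with threshold $x$ satisfies [1, 11]
$$
\mathsf E_\infty[-u_{\mathcal S_x}]=e^x-x-1,\qquad \mathcal J[\mathcal S_x]=e^{-x}+x-1 .
$$

**Theorem 1** ([2, Theorem 1]). $\mathcal J[\tilde{\mathcal S}]-\mathcal J[\mathcal S]\le4K\Delta$.

*Proof.* Since $|u_t-\tilde u_t|\le K\Delta$, we have $\mathcal S_{\tilde\nu-2K\Delta}\le\tilde{\mathcal S}\le\mathcal S_{\tilde\nu+2K\Delta}$. Both criteria are monotone in the stopping time. The first inequality therefore gives $\tilde\nu\le\nu+2K\Delta$, and the second gives $\mathcal J[\tilde{\mathcal S}]\le\mathcal J[\mathcal S_{\nu+4K\Delta}]\le\mathcal J[\mathcal S]+4K\Delta$. ∎

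### 3.2. Discrete-time setup

As in [2], each $X^k$ has a positive density, and the overshoots are quantized as follows. Fix $d\ge1$.

- The points $0=\bar\epsilon_0^k<\dots<\bar\epsilon_d^k=\infty$ divide the law of $\ell^k-\bar\Delta^k$ under $\mathsf P_0(\cdot\mid\ell^k>0)$ into $d$ equally likely parts.
- The points $0=\underline\epsilon_0^k<\dots<\underline\epsilon_d^k=\infty$ do the same for $-\ell^k-\underline\Delta^k$ under $\mathsf P_\infty(\cdot\mid\ell^k<0)$.

This divides the range of $\ell^k$ into $2d$ *cells*, numbered $\pm1,\dots,\pm d$ outward from the origin. The message $z^k$ is the number of the cell containing $\ell^k$, and its score is
$$
\tilde\ell^k:=\log\frac{\mathsf P_0(z^k=j)}{\mathsf P_\infty(z^k=j)}\qquad\text{on }\{z^k=j\}.
$$
Both $\mathcal S$ and $\tilde{\mathcal S}$ are integrable under every $\mathsf P_s$, because from any state a fixed run of large increments triggers an alarm.

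Let $\epsilon^k(d)$ be the largest width of a bounded cell, with $\epsilon^k(1):=0$. The quantization error is measured by
$$
\theta:=\max_k\Big\{\epsilon^k(d)+\mathsf E_0\big[(X^k)^2;X^k\ge\bar\epsilon_{d-1}^k\big]+\mathsf E_\infty\big[(X^k)^2;-X^k\ge\underline\epsilon_{d-1}^k\big]\Big\}.
$$
This is the $\theta$ of [2], up to constant factors. It is infinite unless all the second moments are finite, so we assume that they are. We also set
$$
\epsilon_*:=\max_k\epsilon^k(2d),\qquad \beta:=\Delta+\epsilon_* .
$$

To make the $\Theta$-notation of [2] precise, fix $A\ge1$ such that, for all $k$ and $i=0,\infty$,
$$
I_i^k\ge1/A,\qquad \mathsf E_i[(X^k)^2]\le A,\qquad \min(\bar\Delta^k,\underline\Delta^k)\ge\Delta/A,\qquad\Delta\ge1/A .
$$
Every network has such an $A$. From now on, $C$ denotes positive constants that depend **only on $A$**, and not on $\gamma$, $K$, $\Delta$ or $d$.

We begin with the benchmark. The following bound holds for all rules, so the structure of $\mathcal S$ is not needed.

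**Lemma 1.** *If a stopping time $T\ge1$ is integrable under every $\mathsf P_s$, $0\le s\le\infty$, then $\mathcal J[T]\ge\log\mathsf E_\infty[T]-C$.*

*Proof.* See Appendix A. ∎

Next we describe a single cycle, omitting the index $k$. For $x\in(-\underline\Delta,\bar\Delta)$, let $\mathsf E_i^x$ denote expectation under $\mathsf P_i$ for a cycle whose current value is $x$. Its remaining duration is $\tau$, its final value is $\ell=x+u^k_\tau$, and its score $\tilde\ell$ is the function of $\ell$ defined above. A complete cycle corresponds to $x=0$.

**Lemma 2.** *For every sensor, every $x$ and $i=0,\infty$:*

1. $\mathsf E_i^x|\ell|\le C\Delta$;
2. *$\tilde\ell$ has the sign of $\ell$, and* $\Delta/A\le|\tilde\ell|\le|\ell|+\epsilon_*+1$;
3. $0\le\mathsf E_0[\ell-\tilde\ell]\le C\theta$ *and* $\mathsf E_0[\tilde\ell]\ge\Delta/C$;
4. $\epsilon_*\le Cd$.

*Proof.* See Appendix B. ∎

It follows that $\mathsf E_i^x|\tilde\ell|\le C\beta$, and that the relative loss of information per cycle satisfies
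$$
\eta:=\max_k\frac{\mathsf E_0[\ell^k-\tilde\ell^k]}{\mathsf E_0[\tilde\ell^k]}\le C\min\Big(1,\frac\theta\Delta\Big).\tag{3.1}
$$
The two corrections described in the Introduction give the next two lemmas.

**Lemma 3.** *For every $\tilde\nu>0$, we have $\tilde\nu\le\log\mathsf E_\infty[\tilde{\mathcal S}]+CK\beta$.*

*Proof.* See Appendix C. ∎

**Lemma 4.** *For every $\tilde\nu>0$, we have $\mathcal J[\tilde{\mathcal S}]\le(1+\eta)(\tilde\nu+CK\beta)$.*

*Proof.* See Appendix D. ∎

**Theorem 2** (cf. [2, Theorem 2]). *For $\gamma\ge1$,*
$$
\mathcal J[\tilde{\mathcal S}]-\mathcal J[\mathcal S]\le C\,\frac\theta\Delta\,\log\gamma+CK(\Delta+\epsilon_*).\tag{3.2}
$$
*In particular, for every alphabet size $d$,*
$$
\mathcal J[\tilde{\mathcal S}]-\mathcal J[\mathcal S]\le\frac{\theta}{\Theta(\Delta)}\log\gamma+K\,\Theta(\Delta).\tag{3.3}
$$
*The constants in (3.3) are also uniform in $d$ as long as $\epsilon_*=O(\Delta)$.*

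*Proof.* By (2.1), both rules have mean $L:=\gamma/I_\infty\le A\gamma$ under $\mathsf P_\infty$. Lemmas 1, 3 and 4, together with $\eta\le C$, give
$$
\mathcal J[\tilde{\mathcal S}]-\mathcal J[\mathcal S]\le(1+\eta)(\log L+CK\beta)-\log L+C\le\eta\log\gamma+CK\beta .
$$
Now (3.1) yields (3.2), and Lemma 2(4) yields (3.3). ∎

Inequality (3.3) is the theorem of [2]. When $d\to\infty$, that paper works with $\epsilon^k(d)\to0$. This forces $\epsilon_*\to0$, so our constants are uniform in that regime too.

The two optimality properties follow. D-CUSUM is second-order optimal when $K$, $\Delta$, $\epsilon_*$ and $\theta\log\gamma$ stay bounded. Since Lemma 1 gives $\mathcal J[\mathcal S]\ge\log\gamma-\log K-C$, it is first-order optimal when $\theta/\Delta\to0$ and $K\beta=o(\log\gamma)$.

Scores are discrete, so for some $\gamma$ no threshold meets the false alarm constraint with equality. In that case take $\tilde\nu=\log L+CK\beta$, with the constant of Lemma 3. Then $\mathsf E_\infty[-u_{\tilde{\mathcal S}}]\ge\gamma$, and the proof of (3.2) is unchanged.

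## 4. Conclusions

Once the pending messages are accounted for, D-CUSUM can be analyzed in physical time, much like an ordinary CUSUM test. The two terms of the loss then have separate sources. The first is the drift lost to quantization. The second is the size of the corrections and of the final overshoot. The largest possible score, which enters the estimates of [2] and grows with $d$, does not appear.

Independence of the sensors was used to write $u=\sum_k u^k$ and to combine the local martingales. The argument does not address correlated sensors.

## Appendix A

*Proof of Lemma 1.* Assume $\mathcal J[T]<\infty$ and let $L:=\mathsf E_\infty[T]$. Since $\mathsf P_s(T>s)=\mathsf P_\infty(T>s)$, the formula
$$
\mathsf E_Q[G]:=\frac1L\sum_{s\ge0}\mathsf E_s[G;T>s]
$$
defines a probability law $Q$ for the pair formed by the change time $s$ and the data. By the definition of $\mathcal J$, we have $\mathsf E_Q[u_T-u_s]\le\mathcal J[T]$. Set
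$$
R:=\sum_{0\le r<T}e^{u_T-u_r},\qquad W:=\sum_{0\le r<T}e^{(u_s-u_r)/2},
$$
so that $R\le e^{u_T-u_s}W^2$. A change of measure gives
$$
\mathsf E_Q[1/R]=\frac1L\,\mathsf E_\infty\Big[\sum_{s<T}e^{u_T-u_s}/R\Big]=\frac1L .
$$
Let $\rho:=\mathsf E_\infty[e^{u_1/2}]=\mathsf E_0[e^{-u_1/2}]$. The increments between times $r$ and $s$ are independent of the event $\{T>r\wedge s\}$, so
$$
\mathsf E_Q[W]\le\frac1L\sum_{r,s\ge0}\rho^{|r-s|}\,\mathsf P_\infty(T>r\wedge s)=\frac{1+\rho}{1-\rho}.
$$
Two applications of Jensen's inequality now give
$$
\log L\le\mathsf E_Q[\log R]\le\mathcal J[T]+2\log\frac{1+\rho}{1-\rho}.
$$
It remains to see that $1-\rho\ge1/C$. With $X=X^1$, we have $\rho\le\rho_1:=\mathsf E_\infty[e^{X/2}]$, and by Cauchy–Schwarz,
$$
2/A\le I_0^1+I_\infty^1=\mathsf E_\infty\big[(e^{X/2}-1)(e^{X/2}+1)X\big]\le\sqrt{2(1-\rho_1)\cdot4A}.\qquad∎
$$

## Appendix B

The following overshoot estimate is used here for a single sensor, and in Appendix D for the fusion center.

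**Lemma 5.** *Let $\{Z_t\}$ and $\{Y_t\}$ be adapted, with $Z_0=0$ and*
$$
\mathsf E[Z_t-Z_{t-1}\mid\mathscr F_{t-1}]=\mu>0,\qquad Z_t-Z_{t-1}\le Y_t+B,
$$
*where $B\ge0$ is a constant. Suppose that $Y_t$ is independent of $\mathscr F_{t-1}$ and distributed as $Y\ge0$, with $v:=\mathsf E[Y^2]/\mu<\infty$. For $b>0$, let $T:=\inf\{t:Z_t\ge b\}$. Then $T$ is integrable, $\mu\mathsf E[T]\le\mathsf E[Z_T]$, and for every $a\ge0$,*
$$
\mathsf E[(Z_T-b-B-a)^+]\le\mu^{-1}\,\mathsf E[Y(2Y+2B+v);\,Y>a].
$$

*Proof.* Let $T_n:=T\wedge n$. Since $Y_{T_n}^2\le\sum_{t\le T_n}Y_t^2$, we have
$$
\mathsf E[Y_{T_n}]\le(\mu v\,\mathsf E[T_n])^{1/2}\le(\mu\mathsf E[T_n]+v)/2.
$$
Also, $\mu\mathsf E[T_n]=\mathsf E[Z_{T_n}]\le b+B+\mathsf E[Y_{T_n}]$. Combining these and letting $n\to\infty$ gives
$$
\mu\mathsf E[T]\le2b+2B+v.\tag{B.1}
$$
Since $Z_{T_n}\le Z_T$, we also get $\mu\mathsf E[T]\le\mathsf E[Z_T]$.

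For $y>0$, let $N(y)$ be the number of times $t<T$ with $Z_t>b-y$. Once $Z$ exceeds $b-y$, a further gain of $y$ takes it past $b$. Applying (B.1) to the process restarted at that moment gives $\mu\mathsf E[N(y)]\le2y+2B+v$.

If $Z_T>b+B+a$, then $Y_T>a$ and $Z_{T-1}>b-Y_T$, and the excess is at most $Y_T$. Therefore
$$
(Z_T-b-B-a)^+\le\sum_{t\ge0}Y_{t+1}\,\mathbf 1\{Y_{t+1}>a,\ t<T,\ Z_t>b-Y_{t+1}\}.
$$
By independence, the right side has mean $\int_{(a,\infty)}y\,\mathsf E[N(y)]\,\mathsf P(Y\in dy)$, and the claim follows. ∎

*Proof of Lemma 2.* Apply Lemma 5 under $\mathsf P_0$ with $Z=u^k$, $Y=X^+$, $B=0$ and $b=\bar\Delta-x$. Here $\tau\le T$, with equality on an upward exit. Since $\mathsf E_0[Y\mid Y>a]\ge\mu$, Jensen's inequality gives $\mu\,\mathsf E_0[Y;Y>a]\le\mathsf E_0[Y^2;Y>a]$. This proves the first of the following bounds, and the second is symmetric:
$$
\begin{aligned}
\mathsf E_0^x[(\ell-\bar\Delta-a)^+]&\le C\,\mathsf E_0[X^2;X>a],\\
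\mathsf E_\infty^x[(-\ell-\underline\Delta-a)^+]&\le C\,\mathsf E_\infty[X^2;-X>a].
\end{aligned}\tag{B.2}
$$

(1) Taking $a=0$ gives $\mathsf E_0^x[\ell^+]\le\Delta+C$, while Wald's identity gives $\mathsf E_0^x[\ell]\ge x\ge-\Delta$. Hence $\mathsf E_0^x|\ell|\le C\Delta$. The case $i=\infty$ is symmetric.

(2) The likelihood ratio of a complete cycle is $e^\ell$, so
$$
e^{-\tilde\ell}=\mathsf E_0[e^{-\ell}\mid z],\qquad e^{\tilde\ell}=\mathsf E_\infty[e^\ell\mid z].\tag{B.3}
$$
Thus $\tilde\ell$ lies in the same cell as $\ell$, which gives the sign and the lower bound. Now take a positive cell with left endpoint $c$. Doubling $d$ splits it into two equally likely cells, so at least half of its $\mathsf P_0$-mass lies in $[c,c+\epsilon_*]$. By (B.3), $\tilde\ell\le c+\epsilon_*+\log2$. Negative cells are treated in the same way under $\mathsf P_\infty$.

(3) By (B.3) and Jensen's inequality,
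$$
\mathsf E_\infty[\ell\mid z]\le\tilde\ell\le\mathsf E_0[\ell\mid z],
$$
so $\mathsf E_0[\ell-\tilde\ell]\ge0$. Let $c_+:=\bar\Delta+\bar\epsilon_{d-1}$ and $c_-:=\underline\Delta+\underline\epsilon_{d-1}$. The difference $\ell-\tilde\ell$ is at most

- $\epsilon(d)$ when $|z|<d$;
- $\ell-c_+$ when $z=d$;
- $\mathsf E_\infty[-\ell-c_-\mid z=-d]$ when $z=-d$.

Since $\mathsf P_0(z=-d)\le\mathsf P_\infty(z=-d)$, (B.2) gives
$$
\mathsf E_0[\ell-\tilde\ell]\le\epsilon(d)+\mathsf E_0[(\ell-c_+)^+]+\mathsf E_\infty[(-\ell-c_-)^+]\le C\theta .
$$
Next, $\mathsf E_0[e^{-\tilde\ell}]=1$, and $y-1+e^{-y}\ge|y|/C$ for $|y|\ge A^{-2}$. By part (2),
$$
\mathsf E_0[\tilde\ell]=\mathsf E_0[\tilde\ell-1+e^{-\tilde\ell}]\ge\Delta/C.
$$

(4) We have $\mathsf P_0(\ell<0)=\mathsf E_\infty[e^\ell;\ell<0]\le e^{-1/A^2}$. So (B.2) gives $\mathsf E_0[\ell-\bar\Delta\mid\ell>0]\le C$. By Markov's inequality, the largest finite offset of the quantizer with $2d$ positive cells is at most $Cd$. The negative side is symmetric. ∎

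## Appendix C

*Proof of Lemma 3.* We work under $\mathsf P_\infty$. Define
$$
h_k(x):=\mathsf E_\infty^x[e^{\tilde\ell^k}],\qquad M_t:=\prod_k e^{\tilde u_t^k}\,h_k(w_t^k).
$$
Because the score is a log-likelihood ratio, $h_k(0)=1$.

Consider the cycle of sensor $k$ that is in progress at time $t$. Whether or not it ends at time $t+1$, the conditional expectation of its $e^{\tilde\ell^k}$ given $\mathscr F_{t+1}$ equals
$$
e^{\tilde u_{t+1}^k-\tilde u_t^k}\,h_k(w_{t+1}^k).
$$
Given $\mathscr F_t$, it equals $h_k(w_t^k)$. So each factor of $M$ is a martingale, and by independence so is $M$.

By Jensen's inequality, $\log h_k(x)\ge-\mathsf E_\infty^x|\tilde\ell^k|\ge-C\beta$. By Lemma 2(2) and $\mathsf E_\infty^x[e^{\ell^k}]\le e^x$, we have $h_k(x)\le1+e^{\Delta+\epsilon_*+1}$. Hence
$$
|\log M_t-\tilde u_t|\le CK\beta .
$$

Let $R_t:=\sum_{0\le r<t}M_t/M_r$. Then $R_t-t$ is a martingale with mean zero. At the alarm, $\tilde u_{\tilde{\mathcal S}}-\tilde u_r\ge\tilde\nu$ for some $r<\tilde{\mathcal S}$, so $R_{\tilde{\mathcal S}}\ge e^{\tilde\nu-CK\beta}$. Optional stopping and Fatou's lemma give
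$$
\mathsf E_\infty[\tilde{\mathcal S}]\ge\mathsf E_\infty[R_{\tilde{\mathcal S}}]\ge e^{\tilde\nu-CK\beta}.\qquad∎
$$

## Appendix D

*Proof of Lemma 4.* Define
$$
\mu_k:=\frac{\mathsf E_0[\tilde\ell^k]}{\mathsf E_0[\tau^k]},\qquad f_k(x):=\mathsf E_0^x[\tilde\ell^k-\mu_k\tau^k],\qquad V_t:=\tilde u_t+\sum_kf_k(w_t^k),
$$
so that $f_k(0)=0$. Wald's identity gives $I_0^k\,\mathsf E_0^x[\tau^k]=\mathsf E_0^x[\ell^k]-x$. With Lemma 2, this implies
$$
\mu_k\le I_0^k\le(1+\eta)\mu_k,\qquad |f_k|\le C\beta .
$$
In particular, $\mu:=\sum_k\mu_k\ge I_0/(1+\eta)\ge K/C$.

Fix any change time $s$ and work under $\mathsf P_s(\cdot\mid\mathscr F_s)$. For $t\ge s$, conditioning on the next observation and using $f_k(0)=0$ gives
$$
f_k(w_t^k)=\mathsf E_s\big[\tilde u_{t+1}^k-\tilde u_t^k-\mu_k+f_k(w_{t+1}^k)\mid\mathscr F_t\big].
$$
Thus the increments of $Z_t:=V_{s+t}-V_s$ have conditional mean $\mu$.

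By Lemma 2(2), a score sent by sensor $k$ at time $t$ is at most $(X_t^k)^++\beta+1$. So, with $Y_t:=\sum_k(X_{s+t}^k)^+$ and a suitable $B=CK\beta$,
$$
Z_t-Z_{t-1}\le Y_t+B,\qquad Z_t\le\tilde u_{s+t}-\tilde u_s+B .
$$
Let $T$ be the first time that $Z$ reaches $b:=\tilde\nu+B$. The second inequality shows that $(\tilde{\mathcal S}-s)^+\le T$.

Since $\mathsf E[Y^2]\le AK^2$, we have $v\le CK$ and $\mathsf E[Y]/\mu\le C$. Lemma 5 with $a=0$ therefore gives
$$
\mu\,\mathsf E_s[T\mid\mathscr F_s]\le b+B+2v+(2B+v)\frac{\mathsf E[Y]}\mu\le\tilde\nu+CK\beta .
$$
This bound does not depend on $s$ or on the history. The lemma now follows from (2.1) and $I_0\le(1+\eta)\mu$. ∎

## References

[1] Chronopoulou, A. and Fellouris, G. (2013). Optimal sequential change detection for fractional diffusion-type processes. *J. Appl. Probab.* **50**, 29–41.

[2] Fellouris, G. and Moustakides, G. V. (2012). Bandwidth and energy efficient decentralized sequential change detection. arXiv:1210.2029.

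[3] Fellouris, G. and Moustakides, G. V. (2011). Decentralized sequential hypothesis testing using asynchronous communication. *IEEE Trans. Inform. Theory* **57**, 534–548.

[4] Fuh, C.-D. and Lai, T. L. (1998). Wald's equations, first passage times and moments of ladder variables in Markov random walks. *J. Appl. Probab.* **35**, 566–580.

[5] Kurt, M. N. and Wang, X. (2017). Multi-sensor sequential change detection with unknown change propagation pattern. arXiv:1708.04722.

[6] Lorden, G. (1970). On excess over the boundary. *Ann. Math. Statist.* **41**, 520–527.

[7] Lorden, G. (1971). Procedures for reacting to a change in distribution. *Ann. Math. Statist.* **42**, 1897–1908.

[8] Mei, Y. (2005). Information bounds and quickest change detection in decentralized decision systems. *IEEE Trans. Inform. Theory* **51**, 2669–2681.

[9] Moustakides, G. V. (1986). Optimal stopping times for detecting changes in distributions. *Ann. Statist.* **14**, 1379–1387.

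[10] Moustakides, G. V. (1999). Extension of Wald's first lemma to Markov processes. *J. Appl. Probab.* **36**, 48–59.

[11] Moustakides, G. V. (2004). Optimality of the CUSUM procedure in continuous time. *Ann. Statist.* **32**, 302–315.

[12] Ney, P. and Nummelin, E. (1987). Markov additive processes I. Eigenvalue properties and limit theorems. *Ann. Probab.* **15**, 561–592.

[13] Page, E. S. (1954). Continuous inspection schemes. *Biometrika* **41**, 100–115.

[14] Pollak, M. (1987). Average run lengths of an optimal method of detecting a change in distribution. *Ann. Statist.* **15**, 749–779.

[15] Pollak, M. and Tartakovsky, A. G. (2009). Optimality properties of the Shiryaev–Roberts procedure. *Statist. Sinica* **19**, 1729–1739.

[16] Polunchenko, A. S. and Tartakovsky, A. G. (2010). On optimality of the Shiryaev–Roberts procedure for detecting a change in distribution. *Ann. Statist.* **38**, 3445–3457.

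[17] Yilmaz, Y., Moustakides, G. V. and Wang, X. (2011). Cooperative sequential spectrum sensing based on level-triggered sampling. arXiv:1111.5046.
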